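\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}

\title{A note on strongly connected $k$-geodetic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a strongly connected $k$-geodetic digraph on $n=kr+s$
vertices, where $0\le s<k$, has at most $r^2+(k-2)r+2s$ arcs once $n$ is
large in terms of $k$. The bound is attained, and this confirms a conjecture
of Tuite, Erskine and Salia for every $k$ and all large $n$.
\end{abstract}

\section{Introduction}

This note concerns digraphs in which a short walk is determined by its ends.
A digraph is \emph{$k$-geodetic} if, for any two vertices $x$ and $y$, not
necessarily distinct, there is at most one directed walk of length at most $k$
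from $x$ to $y$. Walks of length zero are included, so such a digraph has no
directed cycle of length at most $k$. The condition is a directed analogue of
girth greater than $2k$, and it is the condition behind the directed Moore
bound (see~\cite{MS}). Write $\ex^*(n,k)$ for the largest number of arcs in a
strongly connected $k$-geodetic digraph on $n$ vertices.

This function was studied by Tuite, Erskine and Salia~\cite{TES}. They showed
that without the connectivity assumption the maximum is $\lfloor n^2/4\rfloor$
for large $n$, whatever the value of $k\ge2$. It is attained by directing all
edges of a complete bipartite graph the same way. They solved the strongly
connected problem for $k=2$, where $\ex^*(2r,2)=r^2$ and
$\ex^*(2r+1,2)=r^2+2$ for $r\ge2$. For general $k$ and $n=kr+s$ with
$0\le s<k$, put
\[ \varphi(n)=r^2+(k-2)r+2s. \]
They constructed examples with $\varphi(n)$ arcs when $n>k$ and $s\le r$, and
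conjectured that $\ex^*(n,k)=\varphi(n)$ in this range. As for upper bounds,
every outdegree is less than $n/k$, so $\ex^*(n,k)<n^2/k$. To the best of our
knowledge, the coefficient of $n^2$ had not been determined for any $k\ge3$.
We prove the conjecture for all large $n$.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is an $n_0$ such that, whenever
$n=kr+s\ge n_0$ and $0\le s<k$,
\[ \ex^*(n,k)\;=\;r^2+(k-2)r+2s. \]
Moreover, the upper bound holds for all $n$-vertex $k$-geodetic digraphs with
no source and no sink.
\end{theorem}

For the lower bound, which is due to~\cite{TES}, take $r$ disjoint directed
paths, $s$ of them with $k+1$ vertices and the rest with $k$ vertices. Add an
arc from the last vertex of each path to the first vertex of every other path,
and close each of the $s$ longer paths into a cycle. A walk of length at most
$k$ uses at most one added arc, from which it follows that the digraph is
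$k$-geodetic. It is strongly connected, and it has
$(n-r)+r(r-1)+s=\varphi(n)$ arcs.

Theorem~\ref{thm:main} shows in particular that $\ex^*(n,k)\sim n^2/k^2$. It
also shows that the growth is very uneven: a new vertex is worth only two arcs,
unless it makes the order divisible by $k$. Our proof needs $n$ to be large,
and the conjecture remains open for $n<n_0$. In the last section we also find
the asymptotic maximum number of directed $(k+1)$-cycles in a $k$-geodetic
digraph, another problem considered in~\cite{TES}.

\section{Local Structure}

Throughout, $k\ge2$ is fixed, and walks, paths and cycles are directed. Let $D$
be a $k$-geodetic digraph with no source and no sink, and let $e(D)$ be its
number of arcs. Reversing all arcs preserves these assumptions, and this is
what we mean by \emph{symmetry}. A walk is \emph{short} if its length is at
most $k$. A \emph{$k$-path} is a path with $k$ vertices.

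A set $B$ of vertices is \emph{out-separated} if every vertex of $D$ is the
last vertex of at most one walk of length at most $k-1$ starting in $B$.
Symmetrically, $A$ is \emph{in-separated} if every vertex is the first vertex
of at most one walk of length at most $k-1$ ending in $A$. If every two
vertices of $B$ have a common in-neighbour, then $B$ is out-separated, and the
symmetric statement holds for $A$.

\begin{lemma}\label{lem:sep}
If $B$ is out-separated, then $D$ contains $|B|$ disjoint $k$-paths starting
in $B$. If $A$ is in-separated, then $D$ contains $|A|$ disjoint $k$-paths
ending in $A$.
\end{lemma}

\begin{proof}
As there is no sink, we may choose a walk of length $k-1$ from each vertex of
$B$. A vertex occurring twice in these walks would contradict the definition.
The second statement follows by symmetry.
\end{proof}

Suppose that $D$ has $k\rho+s$ vertices, where $\rho\ge1$ and $0\le s<k$. A
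\emph{frame} in $D$ consists of an out-separated set $B$ and an in-separated
set $A$, both of size $\rho$, such that every walk from $B$ to $A$ has length
at least $k-1$. Our first aim is to prove the required bound, for all orders,
when $D$ has a frame.

\begin{lemma}\label{lem:menger}
If $B$ and $A$ form a frame, then there are $\rho$ disjoint paths from $B$
to $A$.
\end{lemma}

\begin{proof}
Let $C$ be a set of vertices meeting every path from $B$ to $A$. In $D-C$, let
$U$ be the set of vertices which can be reached from $B\setminus C$, and let
$W$ be the set of vertices from which $A\setminus C$ can be reached. The sets
$U$, $W$ and $C$ are disjoint.

Take $\rho$ disjoint $k$-paths starting in $B$. If $c$ is the first vertex of
$C$ on one of them, let $j(c)$ be the number of vertices preceding it on that
path. For every other $c\in C$, let $j(c)=k$. Define $i(c)$ symmetrically,
using $\rho$ disjoint $k$-paths ending in $A$. Then
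\[ |U|\ge k\rho-\sum_{c\in C}\bigl(k-j(c)\bigr)
\quad\mbox{and}\quad
|W|\ge k\rho-\sum_{c\in C}\bigl(k-i(c)\bigr). \]
We have $i(c)+j(c)\ge k-1$ for all $c\in C$, since either one of the terms
equals $k$, or their sum is the length of a walk from $B$ to $A$. Hence
\[ k(\rho+1)\;>\;|U|+|W|+|C|\;\ge\;2k\rho-k|C|. \]
So $|C|\ge\rho$, and Menger's theorem gives the paths.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:frame}, fix a frame and disjoint
paths $P_1,\dots,P_\rho$ from $B$ to $A$. Let $P_\alpha$ have
$k+\sigma_\alpha$ vertices, so that $\sigma_\alpha\ge0$, and let $L$ be the set
of vertices on none of the paths. Then
\begin{equation}\label{eq:slack}
|L|+\sum_{\alpha=1}^{\rho}\sigma_\alpha\;=\;s\;\le\;k-1.
\end{equation}
In particular, $D[L]$ has no cycle.

An \emph{ear} is a walk $E=xz_1\dots z_\ell y$, with $\ell\ge0$, such that
$x,y\notin L$, all the $z_i$ are in $L$, and $E$ is not an arc of one of
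$P_1,\dots,P_\rho$. Since $D$ has no source or sink and $D[L]$ is acyclic,
every arc outside these paths lies in an ear. The ear has \emph{type}
$(\alpha,\beta)$ if $x\in P_\alpha$ and $y\in P_\beta$. In that case let $p$ be
the length of the initial segment of $P_\alpha$ ending at $x$, let $q$ be the
length of the final segment of $P_\beta$ starting at $y$, and put
\[ u=k-1-p\quad\mbox{and}\quad w=k-1-q. \]
We call $(\ell,u,w)$ the \emph{parameters} of $E$. Note that
$u\ge-\sigma_\alpha$ and $w\ge-\sigma_\beta$.

\begin{lemma}\label{lem:par}
The parameters of every ear satisfy $u\le\ell$ and $w\le\ell$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to rule out $u>\ell$. If $u>\ell$, then the walk from
$B$ to $y$ along $P_\alpha$ and $E$ has length $p+\ell+1\le k-1$. As $B$ is
out-separated, the initial segment of $P_\beta$ ending at $y$ has length at
least $k$. That is, $q\le\sigma_\beta-1$. By~(\ref{eq:slack}), the walk from
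$x$ to $A$ along $E$ and $P_\beta$ now has length $\ell+1+q\le k-1$. As $A$ is
in-separated, it follows in the same way that $p\le\sigma_\alpha-1$.

The walk from $B$ to $A$ through $E$ shows that
\begin{equation}\label{eq:through}
p+\ell+1+q\;\ge\;k-1,
\end{equation}
and so $\sigma_\alpha+\sigma_\beta+\ell\ge k$. By~(\ref{eq:slack}), this forces
$\alpha=\beta$. Since $p<k$, the vertex $x$ precedes $y$ on $P_\alpha$.
By~(\ref{eq:through}), the segment between them has length
\[ k-1+\sigma_\alpha-p-q\;\le\;\sigma_\alpha+\ell+1\;\le\;k. \]
This segment and $E$ are distinct short walks from $x$ to $y$, a contradiction.
\end{proof}

For $z\in L$, an \emph{entry to $z$ from $P_\alpha$} is a walk from a vertex of
$P_\alpha$ to $z$ in which every vertex but the first is in $L$. An \emph{exit
from $z$ to $P_\alpha$} is defined symmetrically.

\begin{lemma}\label{lem:entry}
For each $\alpha$, every $z\in L$ has at most one entry from $P_\alpha$ and at
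most one exit to $P_\alpha$. Consequently, distinct ears of the same type have
no common vertex in $L$.
\end{lemma}

\begin{proof}
Suppose that $Q$ and $Q'$ are distinct entries from $P_\alpha$ to the same
vertex $z$, and choose $z$, $Q$ and $Q'$ with the total length as small as
possible. Then $z$ is their only common vertex in $L$. Indeed, if $z'$ were
another, they would agree up to $z'$ by minimality, and from $z'$ to $z$
because $D$ is $k$-geodetic.

Let $Q$ and $Q'$ start at $x$ and $x'$, where $x$ precedes or equals $x'$ on
$P_\alpha$, and let $Q'$ have length $d$. Extend $Q$ to an ear with parameters
$(\ell,u,w)$. As $D[L]$ is acyclic, $z$ is the only vertex of $L$ on both this
ear and $Q'$, so $\ell+d\le|L|+1$. The final segment of $P_\alpha$ starting at
$x$ has length $u+\sigma_\alpha$, which is at most $\ell+\sigma_\alpha$ by
Lemma~\ref{lem:par}. So the walk from $x$ to $z$ along $P_\alpha$ and $Q'$ has
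length at most $\ell+\sigma_\alpha+d\le k$. It differs from the short walk $Q$,
a contradiction. Exits are treated symmetrically.
\end{proof}

Let $E=xz_1\dots z_\ell y$ have type $(\alpha,\beta)$ and parameters
$(\ell,u,w)$. We say that $z_i$ is \emph{near $B$ on $E$} if $i\le u$. This
means exactly that the walk from $B$ to $z_i$ along $P_\alpha$ and $E$ has
length at most $k-1$. Symmetrically, $z_i$ is \emph{near $A$ on $E$} if
$\ell+1-i\le w$. The ear is \emph{special at $z_i$} if both conditions hold,
and it is \emph{ordinary} if it is not special at any vertex. Because $B$ is
out-separated and $A$ is in-separated, at most one ear is special at any given
vertex of $L$.

\begin{lemma}\label{lem:ord}
An ordinary ear of type $(\alpha,\alpha)$ satisfies
\begin{equation}\label{eq:diag}
u+w\;\le\;\ell-\sigma_\alpha-1.
\end{equation}
There is at most one ordinary ear of each type.
\end{lemma}

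\begin{proof}
Write $t^+=\max\{t,0\}$. Every ordinary ear satisfies
\begin{equation}\label{eq:ord}
u^++w^+\;\le\;\ell.
\end{equation}
If $u\le0$ or $w\le0$, this follows from Lemma~\ref{lem:par}. Otherwise
$1\le u\le\ell$, and $z_u$ is near $B$. It is therefore not near $A$, which
means that $\ell+1-u>w$.

Suppose that the type is $(\alpha,\alpha)$. The initial segments of $P_\alpha$
ending at $x$ and at $y$ have lengths $k-1-u$ and $\sigma_\alpha+w$.
By~(\ref{eq:slack}) and~(\ref{eq:ord}), the first is at least the second. So
the ear and the segment of $P_\alpha$ from $y$ to $x$ form a cycle of length
$k-\sigma_\alpha-u-w+\ell$. This length exceeds $k$, which
gives~(\ref{eq:diag}).

Now let $E$ and $E'$ be distinct ordinary ears of type $(\alpha,\beta)$, with
parameters $(\ell,u,w)$ and $(\ell',u',w')$. By Lemma~\ref{lem:entry},
$\ell+\ell'\le|L|$. Let $x_0$ be the earlier of their first vertices on
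$P_\alpha$, and let $y_0$ be the later of their last vertices on $P_\beta$. The
walk from $x_0$ to $y_0$ along $P_\alpha$, $E$ and $P_\beta$ has length
$\ell+1+\delta$, where
\[ \delta=(u'-u)^++(w'-w)^+. \]
If $\alpha\ne\beta$, then $\delta\le\ell'+\sigma_\alpha+\sigma_\beta$
by~(\ref{eq:ord}). If $\alpha=\beta$ and at most one term of $\delta$ is
positive, then $\delta\le\ell'+\sigma_\alpha$ by Lemma~\ref{lem:par}. If
$\alpha=\beta$ and both terms are positive, then
$\delta\le u'+w'+2\sigma_\alpha<\ell'+\sigma_\alpha$ by~(\ref{eq:diag}). In
every case the walk has length at most $s+1\le k$, by~(\ref{eq:slack}). The
same holds for the walk from $x_0$ to $y_0$ through $E'$. The two walks are
distinct, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:frame}
Let $D$ be a $k$-geodetic digraph on $n$ vertices with no source and no sink.
If $D$ has a frame, then $e(D)\le\varphi(n)$.
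\end{theorem}

\begin{proof}
Let $F$ be the set of arcs outside $P_1,\dots,P_\rho$. Let $Z$ be the space of
real functions on $F$ whose inflow and outflow are equal at every vertex of
$L$. Then $\dim Z\ge|F|-|L|$, so
\begin{equation}\label{eq:dim}
e(D)\;=\;n-|L|-\rho+|F|\;\le\;n-\rho+\dim Z.
\end{equation}
Identify each ear with the indicator function of its set of arcs, which belongs
to $Z$. Since $D[L]$ is acyclic, every nonnegative member of $Z$ is a
nonnegative combination of ears. The sum of all ears is positive on every arc
of $F$, and adding a large multiple of it makes any member of $Z$ nonnegative.
Hence the ears span $Z$.

Call an ordinary ear a \emph{return} if it has type $(\alpha,\alpha)$ with
$\sigma_\alpha=0$. A return has $u,w\ge0$, and $u+w\le\ell-1$
by~(\ref{eq:diag}). So its vertex $z_{u+1}$ exists and is near neither $B$ nor
$A$. We call this vertex the \emph{centre} of the return. For $z\in L$, let
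$E_z$ be the ear which is special at $z$, if there is one. Otherwise let $E_z$
be a return with centre $z$, if there is one. Let $\mathcal S$ consist of the
ears $E_z$ so defined, together with all ordinary ears which are not returns.
By Lemma~\ref{lem:ord},
\[ |\mathcal S|\;\le\;|L|+\rho(\rho-1)+|\{\alpha:\sigma_\alpha\ge1\}|
\;\le\;\rho(\rho-1)+s. \]

We claim that $\mathcal S$ spans $Z$. An ear $E\notin\mathcal S$ is a return,
say of type $(\alpha,\alpha)$ and with centre $z$. Let $E_z$ have type
$(\alpha',\beta')$. If $E_z$ is special at $z$, then $z$ is near both $B$ and
$A$ on $E_z$, and near neither on $E$. The two ears then use different entries
to $z$ and different exits from $z$, so $\alpha'\ne\alpha$ and
$\beta'\ne\alpha$ by Lemma~\ref{lem:entry}. If $E_z$ is a return, then
$\alpha'=\beta'\ne\alpha$ by Lemma~\ref{lem:ord}. In either case, exchanging
the parts of $E$ and $E_z$ after $z$ gives ears $E_1$ and $E_2$ of types
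$(\alpha,\beta')$ and $(\alpha',\alpha)$. These are not returns, so they belong
to $\mathcal S$. Since $E=E_1+E_2-E_z$, the claim follows.

By~(\ref{eq:dim}), we conclude that
$e(D)\le n-\rho+\rho(\rho-1)+s=\varphi(n)$.
\end{proof}

To apply Theorem~\ref{thm:frame}, we need to find two $k$-paths which are
attached to the rest of the digraph as they are in the extremal example. This
step is the reason why $n$ has to be large.

\begin{proposition}\label{prop:pair}
There is an $N=N(k)\ge3k$ with the following property. Let $D$ be a
$k$-geodetic digraph on $n\ge N$ vertices, with no source and no sink, and with
$e(D)\ge\lfloor n/k\rfloor^2$. Then $D$ contains disjoint $k$-paths $P$ from
$b$ to $a$ and $P'$ from $b'$ to $a'$ such that
\begin{enumerate}
\item[\rm(a)] $ab'$ and $a'b$ are arcs;
\item[\rm(b)] apart from the arcs of $P$ and $P'$, every arc with tail in
$P\cup P'$ has tail $a$ or $a'$, and every arc with head in $P\cup P'$ has head
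$b$ or $b'$;
\item[\rm(c)] $D-V(P\cup P')$ has no source and no sink.
\end{enumerate}
\end{proposition}

\begin{proof}
Asymptotic notation refers to $n\to\infty$, and is uniform in $D$. For each
vertex $v$, choose an out-neighbour $f(v)$ and an in-neighbour $g(v)$. Let
$S^+$ be the set of vertices of outdegree at least $n^{3/4}$, and let $S^-$ be
the set of vertices of indegree at least $n^{3/4}$. Let $H$ be the set of arcs
from $S^+$ to $S^-$ which are not of the form $vf(v)$ or $g(v)v$. Then
\[ |H|\;\ge\;e(D)-2n^{7/4}-2n\;\ge\;n^2/k^2-o(n^2). \]

Call $v$ \emph{bad} if $\dist(S^-,v)+\dist(v,S^+)\le k-2$. By adding an arc at
each end of a walk witnessing this, we see that a bad vertex lies on at least
$n^{3/2}$ short walks. There are at most $n^2$ short walks, so there are at
most $(k+1)\sqrt n$ bad vertices. Put
\[ \lambda(v)=\min\{\dist(S^-,v),\,k-1\}, \]
and for $0\le t<k$ let $V_t=\{v:\lambda(v)=t\}$.

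For an arc $xy\in H$ and integers $i,j\ge0$ with $i+j\le k-2$, consider the
short walk
\[ g^i(x),\,\dots,\,g(x),\,x,\,y,\,f(y),\,\dots,\,f^j(y). \]
Its only arc in $H$ is $xy$, so it determines $xy$, $i$ and $j$. These
$\binom k2|H|$ walks therefore have distinct ordered pairs of ends. If $g^i(x)$
is not bad, then
\[ \lambda(g^i(x))\;\ge\;k-1-i\;>\;j\;\ge\;\lambda(f^j(y)). \]
It follows that
\[ \binom k2|H|\;\le\;\sum_{t>t'}|V_t||V_{t'}|+o(n^2)
\;=\;\binom k2\frac{n^2}{k^2}
-\frac12\sum_{t=0}^{k-1}\Bigl(|V_t|-\frac nk\Bigr)^2+o(n^2). \]
Hence $|V_t|=n/k+o(n)$ for every $t$. Each arc of $H$ whose tail is not bad
goes from $V_{k-1}$ to $V_0$. So all but $o(n^2)$ pairs in $V_{k-1}\times V_0$
are arcs.

In particular, some vertex has a set $B\subseteq V_0$ of $n/k-o(n)$
out-neighbours. By Lemma~\ref{lem:sep}, there are $|B|$ disjoint $k$-paths
starting in $B$, and they cover all but $o(n)$ vertices. Let $A$ be the set of
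their last vertices. Every other vertex on these paths has $\lambda\le k-2$, so
$A$ contains all but $o(n)$ vertices of $V_{k-1}$. Since $|A|=|B|$, all but
$o(n^2)$ pairs in $A\times B$ are arcs.

Call one of these paths \emph{good} if its last vertex has more than $|B|/2$
out-neighbours in $B$ and its first vertex has more than $|A|/2$ in-neighbours
in $A$. All but $o(n)$ of the paths are good, so the set $R$ of vertices on no
good path has size $o(n)$. Let $B_0$ and $A_0$ be the sets of first and last
vertices of the good paths. Any two vertices of $A_0$ have a common
out-neighbour, so $A_0$ is in-separated. Likewise, $B_0$ is out-separated.

An arc whose head is outside $R\cup B_0$ begins a walk of length at most $k-1$
to $A_0$. Therefore each vertex of $R$ is the tail of at most one such arc. A
vertex on a good path already has a walk of length at most $k-1$ to $A_0$ along
that path, possibly of length zero. So any such arc leaving it is an arc of its
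path. The symmetric statements hold for arcs whose tail is outside
$R\cup A_0$. Consequently, with at most $2|R|$ exceptions, a good path has the
following property: apart from its own arcs, arcs enter it only at its first
vertex and leave it only at its last vertex.

Discard the exceptional paths, and also the at most $2|R|$ good paths which
contain $f(z)$ or $g(z)$ for some $z\in R$. There remain $n/k-o(n)$ paths. As
only $o(n^2)$ pairs in $A\times B$ are not arcs, two of the remaining paths
satisfy (a) when $n$ is large. They satisfy (b) by construction. After they are
deleted, every $z\in R$ still has the neighbours $f(z)$ and $g(z)$. Every other
good path is intact, its last vertex has more than $|B|/2-2k>0$ out-neighbours,
and its first vertex has more than $|A|/2-2k>0$ in-neighbours. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

A strongly connected digraph on at least two vertices has no source and no
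sink, and the lower bound was verified in the introduction. So it remains to
prove the last assertion of the theorem. We use progressive induction, a method
of Simonovits~\cite{Sim}. Define the \emph{surplus} of an $n$-vertex digraph
$D$ to be $e(D)-\varphi(n)$, and let $N$ be as in Proposition~\ref{prop:pair}.

Suppose that $D$ is $k$-geodetic, has no source and no sink, has $n=kr+s\ge N$
vertices, and has positive surplus. Since $\varphi(n)\ge r^2$, there are paths
$P$ and $P'$ as in Proposition~\ref{prop:pair}. Let $D'=D-V(P\cup P')$ and
$\rho=r-2\ge1$. Then $D'$ is $k$-geodetic, has no source and no sink, and has
$k\rho+s$ vertices. We show that its surplus is larger than that of $D$.

The out-neighbours of $a$ in $D'$ form an out-separated set of $D'$, so by
Lemma~\ref{lem:sep} there are at most $\rho$ of them. The same bound holds for
the out-neighbours of $a'$, and for the in-neighbours of $b$ and of $b'$.
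Neither $ab$ nor $a'b'$ is an arc, since $D$ has no cycle of length $k$. So by
(a) and (b), the set $V(P\cup P')$ spans exactly $2k$ arcs, and
\begin{equation}\label{eq:step}
e(D)-e(D')\;\le\;2k+4\rho\;=\;\varphi(n)-\varphi(n-2k).
\end{equation}

Suppose that equality holds in~(\ref{eq:step}). Let $B$ be the set of
out-neighbours of $a$ in $D'$, and let $A$ be the set of in-neighbours of $b'$
in $D'$. Both sets have size $\rho$, and they are respectively out-separated
and in-separated in $D'$. A walk of length at most $k-2$ from $B$ to $A$ would
extend to a short walk from $a$ to $b'$ other than the arc $ab'$, so there is
no such walk. Thus $B$ and $A$ form a frame in $D'$, and
Theorem~\ref{thm:frame} gives $e(D')\le\varphi(n-2k)$. But then
$e(D)\le\varphi(n)$, contrary to our assumption. So the inequality
in~(\ref{eq:step}) is strict, and the surplus of $D'$ exceeds that of $D$ by at
least one.

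We may repeat this step until fewer than $N$ vertices remain, which takes more
than $(n-N)/(2k)$ steps. The final digraph has surplus greater than
$(n-N)/(2k)$. It has fewer than $N^2$ arcs, and $\varphi\ge0$, so its surplus
is also less than $N^2$. Therefore $n<N+2kN^2$, and the theorem holds with
$n_0=N+2kN^2$. \qed

\section{Concluding Remarks}

The extremal digraphs above are very unbalanced, and this is unavoidable.
Suppose that $D$ is $k$-geodetic, has $n$ vertices and $m>0$ arcs, and that
each vertex $v$ has indegree and outdegree both equal to $d(v)$. The argument
which Alon, Hoory and Linial~\cite{AHL} used for the Moore bound in irregular
graphs then applies. Start with a uniformly random arc and take $k-1$ further
random steps. Each vertex of the resulting walk equals $v$ with probability
$d(v)/m$. So, by the convexity of $x\log x$, the entropy of the walk is
\[ \log m+(k-1)\sum_v\frac{d(v)}m\log d(v)\;\ge\;\log m+(k-1)\log\frac mn. \]
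There are at most $n^2$ walks of length $k$, and hence $m\le n^{1+1/k}$.

This bound settles the asymptotics of a second problem from~\cite{TES}: the
largest number of directed $(k+1)$-cycles in an $n$-vertex $k$-geodetic digraph
is
\[ \frac{n^{1+1/k}}{k+1}+O(n). \]
Indeed, each arc lies in at most one such cycle, because the rest of the cycle
is a short walk. So the union of these cycles has equal indegree and outdegree
at every vertex, and the upper bound follows. For the lower bound we use, as
in~\cite{TES}, the permutation digraphs (see~\cite{BFF}). The vertices are the
sequences of $k$ distinct symbols from an alphabet of size
$q=\lfloor n^{1/k}\rfloor$, and there is an arc from $x_1\dots x_k$ to
$x_2\dots x_{k+1}$ whenever $x_1,\dots,x_{k+1}$ are distinct. A short walk is
determined by its ends and its length. The length can be read off from the
position of the first symbol of the last vertex in the first vertex, or from
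its absence, so the digraph is $k$-geodetic. It has at most $n$ vertices and
$q(q-1)\cdots(q-k)/(k+1)$ cycles of length $k+1$.

We have not tried to make $n_0$ small. Theorem~\ref{thm:frame} holds for every
order, so a counterexample to the conjecture of Tuite, Erskine and Salia cannot
have a frame. When $r$ is small compared with $k$, however, the counting in
Proposition~\ref{prop:pair} gives no information, and a proof in the whole
range $s\le r$ seems to need a different way of finding one.

\end{document}
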